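\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D_{P(z)}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\Large\bf Regular representations of vertex operator algebras\\[3pt]
by a partition of unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A compact Lie group $G$ acts from both sides on its representative functions,
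and the Peter--Weyl theorem splits the resulting $G\times G$-module into the
pieces $U^*\otimes U$, with $U$ irreducible. In [Li1], Li found a counterpart
for a vertex operator algebra $V$. Given a weak $V$-module $W$ and a complex
number $z\ne0$, he considered the space $\D(W)$ of functionals on $W$ whose
matrix coefficients are rational, with poles of bounded order at $z$ and $0$.
Expanding at these two points gives vertex operators $Y^L$ and $Y^R$. His main
theorem has three parts.
\begin{enumerate}
\item[(1)] $Y^L$ and $Y^R$ make $\D(W)$ a weak $V\otimes V$-module
([Li1], Theorems 3.17 and 3.25).
\item[(2)] The $P(z)$-intertwining maps $W_1\otimes W_2\to W^*$ are exactly the
$V\otimes V$-homomorphisms $W_1\otimes W_2\to\D(W)$ ([Li1], Theorem 4.5).
\item[(3)] If $V$-modules are completely reducible, the representative
functionals in $\D(W)$ decompose with the fusion rules as multiplicities.
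For $W=V$ they form $\coprod_M M\otimes M'$, with $M$ irreducible. If $V$ is
regular, they exhaust $\D(W)$ ([Li1], Theorems 4.13--4.15).
\end{enumerate}
In this paper we give a short proof of all three parts, with no additional
hypotheses.

Our model is a partition of unity. A vector $v\in V$ and a rational function
$f$ with poles in $\{0,z,\infty\}$ give an operator $v[f]$ on $W^*$. These
operators satisfy the Borcherds identity, with $f$ in place of a power of $x$.
For $\alpha\in\D(W)$, the vector $v[f]\alpha$ is unchanged if we alter $f$ by a
function vanishing to high order at $0$ and $z$. Choose a polynomial $e$ that
agrees to high order with $1$ at one of these points, say $a$, and with $0$ at
the other. Then $v[e(x-a)^n]\alpha$ is the $n$th mode at $a$ applied to
$\alpha$. Now insert two such functions into the Borcherds identity. If they
belong to the same point, we get the Jacobi identity for $Y^L$ or $Y^R$. If
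they belong to different points, we find that $Y^L$ and $Y^R$ commute.
Inserting one of them into the definition of an intertwining map gives (2).

The proof of (1) in [Li1] multiplies each coefficient of a Jacobi identity on
$W^*$ by suitable powers of $x_1-z$ and $x_2-z$, and then justifies cancelling
them. This treats $Y^R$. A theory of translated right modules is needed for
$Y^L$, and a further delta-function computation for the commutativity. Li and
Sun [LS] adapt this method to twisted modules. Gui and Zhang [GZ] obtain a far
more general result on compact Riemann surfaces, by single and double
propagation of partial conformal blocks. Gao and Yang [GY] build a different
module from the values of intertwining operators, and quote Li's theorem when
comparing it with $\D(W)$. The proof below needs no cancellation, translated
modules or propagation, and it treats the two points alike.

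Several of our ingredients are known. Rational test functions, and the reading
of an intertwining map in terms of them, come from Huang and Lepowsky
[HL1, HL3]. Recovering a local action on a dual space by rational approximation
is the device of Kazhdan and Lusztig [KL] for affine Lie algebras. It is
familiar for the Lie algebras attached to vertex operator algebras as well
(cf.\ [TW]). Our proof that $\D(W)$ is stable is essentially Li's commutator
argument. The map in Lemma \ref{lpair}, which we use to shorten the proof of
(3), occurs in [McR] and [GY]. What we add is that approximation yields the
\emph{entire} Jacobi identity at once. This identity is not a consequence of
the commutator formula (see the appendix of [HLLZ]).

No result of [Li1] is assumed. Parts (1) and (2) rest on two standard facts
from [FHL], the opposite Jacobi identity and the existence of tensor product
modules. The further results quoted for intertwining operators and for (3) are
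stated where they are used.

Section 2 prepares the Borcherds identity with test functions and a lemma on
commuting actions. Section 3 proves (1), and Section 4 proves (2) and (3).

\section{Opposite vertex operators and commuting actions}

We fix a vertex operator algebra $V$ and follow the notation of [FLM] and
[FHL]. A \emph{weak $V$-module} is a vector space with operators
$Y(v,x)=\sum_{n\in\Z}v_nx^{-n-1}$, linear in $v\in V$, subject to three axioms.
Each vector is killed by $v_n$ for large $n$; $Y(\mathbf 1,x)=1$; and the
Jacobi identity holds. In components the last axiom is the Borcherds identity
\begin{equation}\label{eborch}
\sum_{j\ge0}(-1)^j\binom nj
\Big(u_{m+n-j}v_{r+j}-(-1)^nv_{r+n-j}u_{m+j}\Big)
=\sum_{j\ge0}\binom mj(u_{n+j}v)_{m+r-j}
\end{equation}
for $u,v\in V$ and $m,n,r\in\Z$. The word \emph{module} alone means an ordinary
module: $L(0)$ is semisimple, and the grading is lower truncated with
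finite-dimensional weight spaces.

Let $W$ be a weak $V$-module, and put
$Y^o(v,x)=Y(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1})$. Then $Y^o(\mathbf 1,x)=1$ and
$Y^o(v,x)w\in W((x^{-1}))$ for $w\in W$. We quote the \emph{opposite Jacobi
identity}
\begin{multline}\label{eopp}
x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)Y^o(v,x_2)Y^o(u,x_1)
-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)Y^o(u,x_1)Y^o(v,x_2)\\
=x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)Y^o(Y(u,x_0)v,x_2).
\end{multline}
It is established in the proof of Theorem 5.2.1 of [FHL], which uses no grading
on $W$; see also [HL1].

For $v\in V$ and $f\in\C((x^{-1}))$, define an operator $v[f]$ on the full dual
$W^*$ by
\begin{equation}\label{evf}
\la v[f]\alpha,w\ra=\Res_x f(x)\la\alpha,Y^o(v,x)w\ra .
\end{equation}
The next lemma is (\ref{eopp}) written in terms of these operators.

\begin{lem}\label{ltest}
Let $u,v\in V$, $f,g\in\C((x^{-1}))$ and $n\in\Z$, and let $s=x-a$ with
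$a\in\C$. Then
\begin{equation}\label{etest}
\sum_{j\ge0}(-1)^j\binom nj
\Big(u[fs^{n-j}]\,v[gs^j]-(-1)^nv[gs^{n-j}]\,u[fs^j]\Big)
=\sum_{j\ge0}(u_{n+j}v)\Big[\frac{f^{(j)}g}{j!}\Big],
\end{equation}
where each matrix coefficient of the left side is a finite sum. In particular,
\begin{equation}\label{ecomm}
u[f]\,v[g]-v[g]\,u[f]=\sum_{j\ge0}(u_jv)\Big[\frac{f^{(j)}g}{j!}\Big].
\end{equation}
\end{lem}

\begin{proof}
Apply (\ref{eopp}) to $w\in W$ and take $\Res_{x_0}x_0^n$. The first term lies
in $W((x_2^{-1}))((x_1^{-1}))$, the second lies in
$W((x_1^{-1}))((x_2^{-1}))$, and the third has total degree bounded above. So
each can be multiplied by $f(x_1)g(x_2)$. Do this, take
$\Res_{x_1}\Res_{x_2}$, and pair with $\alpha\in W^*$. In the first term use
the binomial expansion
\[
(x_1-x_2)^n=\sum_{j\ge0}(-1)^j\binom nj(x_1-a)^{n-j}(x_2-a)^j
\quad\text{in }\C[x_2]((x_1^{-1})).
\]
The $j$th summand has degree at most $n-j$ in $x_1$, so it contributes nothing
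for large $j$. Treat the second term in the same way, with the variables
exchanged. In the third use
\[
\Res_{x_1}f(x_1)\,x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)
=\sum_{j\ge0}\frac{f^{(j)}(x_2)}{j!}\,x_0^j .
\]
Since transposition reverses products, the result is (\ref{etest}). The case
$n=0$ is (\ref{ecomm}).
\end{proof}

The tensor product of two weak $V$-modules is a weak $V\otimes V$-module, with
$Y(u\otimes v,x)=Y(u,x)\otimes Y(v,x)$ ([FHL], Proposition 4.6.1; [LL],
Section 4.6). Any two commuting actions reduce to this case.

\begin{lem}\label{lpair}
Let $Y^L$ and $Y^R$ be weak $V$-module structures on a space $X$ whose modes
commute with each other. Then $Y(u\otimes v,x)=Y^L(u,x)Y^R(v,x)$ makes $X$ a
weak $V\otimes V$-module. Moreover, each $\xi\in X$ lies in the image of a
$V\otimes V$-homomorphism $M_1\otimes M_2\to X$, where $M_1$ and $M_2$ are the
submodules generated by $\xi$ under $Y^L$ and $Y^R$, respectively.
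\end{lem}

\begin{proof}
The product is defined, since $u^L_mv^R_n\xi=v^R_nu^L_m\xi$ vanishes when
either index is large. Let $B_1$ and $B_2$ be the unital algebras generated by
the modes of $Y^L$ and $Y^R$, so that $M_i=B_i\xi$. For $T_i\in B_i$, set
$\pi(T_1\xi\otimes T_2\xi)=T_1T_2\xi$. This is well defined, because
$T_1T_2\xi=T_2T_1\xi$ vanishes when $T_1\xi$ or $T_2\xi$ does. The map
$\pi:M_1\otimes M_2\to X$ commutes with both actions, hence with
$Y(u\otimes v,x)$. The module axioms hold on $\xi\otimes\xi$, so they hold on
$\pi(\xi\otimes\xi)=\xi$.
\end{proof}

\section{The two actions on $\D(W)$}

Fix a weak $V$-module $W$ and a complex number $z\ne0$. Set
\[
p=x(x-z),\qquad A=\C[x,p^{-1}],\qquad I_N=p^N\C[x]\quad(N\in\N).
\]
Thus $I_N$ consists of the functions in $A$ that vanish to order at least $N$
at both $0$ and $z$. We embed $A$ in $\C((x^{-1}))$ by expanding at infinity,
so that $v[f]$ is defined for $f\in A$.

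\begin{de}[{[Li1]}]\label{dD}
The space $\D(W)$ consists of the $\alpha\in W^*$ with the following property.
For each $v\in V$ there is $N\in\N$ such that, for all $w\in W$, the series
$\la\alpha,Y^o(v,x)w\ra$ is the expansion in $|x|>|z|$ of a function
$\phi_{v,\alpha,w}\in p^{-N}\C[x]$. For such $\alpha$ and for $a\in\{0,z\}$,
define $Y^a(v,x)\alpha=\sum_n(v^a_n\alpha)x^{-n-1}$ by
\[
\la v^a_n\alpha,w\ra=\Res_{x=a}\,(x-a)^n\phi_{v,\alpha,w}(x)\,dx .
\]
We write $Y^L=Y^z$ and $Y^R=Y^0$.
\end{de}

So $\la Y^a(v,x)\alpha,w\ra$ is the Laurent expansion of
$\phi_{v,\alpha,w}(a+x)$ at $x=0$, and $Y^L$, $Y^R$ are the operators
$Y^L_{P(z)}$, $Y^R_{P(z)}$ of [Li1]. Evidently
\begin{equation}\label{etrunc}
v^a_n\alpha=0\ \text{ for }n\ge N,\qquad Y^a(\mathbf 1,x)\alpha=\alpha .
\end{equation}
A series $h\in\C((x^{-1}))$ is a polynomial if and only if $\Res_xx^ih=0$ for
all $i\ge0$. Taking $h=p^N\la\alpha,Y^o(v,x)w\ra$, we see that the condition on
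$N$ in Definition \ref{dD} is equivalent to
\begin{equation}\label{esmooth}
v[I_N]\alpha=0 .
\end{equation}

If $f\in A$ has Laurent expansion $\sum_nc_n(x-a)^n$ at $a$, put
$v^a[f]=\sum_nc_nv^a_n$. On each $\alpha\in\D(W)$ this sum is finite. The
residue theorem for $f\phi_{v,\alpha,w}$ says that
\begin{equation}\label{eres}
v[f]\alpha=v^z[f]\alpha+v^0[f]\alpha\qquad(f\in A,\ \alpha\in\D(W)).
\end{equation}

To separate the two terms, let $\{a,b\}=\{0,z\}$ and $k\ge1$, and define the
\emph{cut-off polynomial}
\[
e_{a,k}=\Big(1-\Big(\frac{x-a}{b-a}\Big)^k\Big)^k .
\]
All we need is that $e_{a,k}-1$ vanishes to order at least $k$ at $a$, and that
$e_{a,k}$ vanishes to order at least $k$ at $b$.

\begin{lem}\label{lcut}
Let $v\in V$, $\alpha\in\D(W)$, $a\in\{0,z\}$ and $n\in\Z$. For all large $k$,
\[
v^a_n\alpha=v[e_{a,k}(x-a)^n]\alpha .
\]
\end{lem}

\begin{proof}
Put $f=e_{a,k}(x-a)^n$. Then $f-(x-a)^n$ has order at least $k+n$ at $a$, and
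$f$ has order at least $k$ at $b$. For large $k$, (\ref{etrunc}) gives
$v^a[f]\alpha=v^a_n\alpha$ and $v^b[f]\alpha=0$. Now use (\ref{eres}).
\end{proof}

\begin{prop}\label{pstable}
The space $\D(W)$ is stable under $v[g]$ for all $v\in V$ and $g\in A$, and
hence under every $v^a_n$.
\end{prop}

\begin{proof}
Let $\alpha\in\D(W)$, $u\in V$ and $g\in p^{-c}\C[x]$. By (\ref{ecomm}),
\[
u[f]\,v[g]\alpha=v[g]\,u[f]\alpha+\sum_{j\ge0}(u_jv)[f^{(j)}g/j!]\alpha .
\]
Only finitely many $u_jv$ are nonzero, and $f\in I_N$ implies
$f^{(j)}g\in p^{N-j-c}\C[x]$. So for large $N$, every term on the right
vanishes for all $f\in I_N$. By (\ref{esmooth}), $v[g]\alpha\in\D(W)$. The last
assertion follows from Lemma \ref{lcut}.
\end{proof}

We can now prove part (1).

\begin{thm}\label{tmod}
The maps $Y^L$ and $Y^R$ are commuting weak $V$-module structures on $\D(W)$.
Consequently $Y(u\otimes v,x)=Y^L(u,x)Y^R(v,x)$ makes $\D(W)$ a weak
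$V\otimes V$-module.
\end{thm}

\begin{proof}
By (\ref{etrunc}), Proposition \ref{pstable} and Lemma \ref{lpair}, it remains
to prove the Borcherds identity for each $Y^a$, and the commutativity. Fix
$u,v\in V$ and $\alpha\in\D(W)$. For any fixed $a,a'\in\{0,z\}$ and
$m,r\in\Z$, we have
\begin{equation}\label{etwo}
u[e_{a,k}(x-a)^m]\,v[e_{a',k}(x-a')^r]\alpha=u^a_mv^{a'}_r\alpha
\qquad\text{for all large }k .
\end{equation}
Indeed, apply Lemma \ref{lcut} first to $\alpha$, and then to
$v^{a'}_r\alpha\in\D(W)$, which does not depend on $k$. The same holds with $u$
and $v$ exchanged.

\emph{Both functions at the same point.} Fix $a\in\{0,z\}$ and $m,n,r\in\Z$.
Write $s=x-a$ and $e=e_{a,k}$. Apply (\ref{etest}) to $\alpha$ with $f=es^m$
and $g=es^r$:
\begin{multline}\label{ecutb}
\sum_{j\ge0}(-1)^j\binom nj
\Big(u[es^{m+n-j}]\,v[es^{r+j}]-(-1)^nv[es^{r+n-j}]\,u[es^{m+j}]\Big)\alpha\\
=\sum_{j\ge0}(u_{n+j}v)\Big[\frac{(es^m)^{(j)}}{j!}\,es^r\Big]\alpha .
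\end{multline}
We claim that for large $k$ this is, term by term, the identity (\ref{eborch})
for $Y^a$ applied to $\alpha$.

Choose $N$ with $u[I_N]\alpha=v[I_N]\alpha=0$, and let $k\ge N$. If
$j\ge N-\min(m,r)$, then $es^{r+j}$ and $es^{m+j}$ lie in $I_N$, so the $j$th
term on the left of (\ref{ecutb}) is zero. By (\ref{etrunc}), so is the $j$th
term on the left of (\ref{eborch}). This bound on $j$ does not depend on $k$.
The finitely many remaining terms agree for large $k$, by (\ref{etwo}).

On the right, only finitely many $u_{n+j}v$ are nonzero. The difference
\[
\frac{(es^m)^{(j)}}{j!}\,es^r-\binom mj es^{m+r-j}
=\frac{((e-1)s^m)^{(j)}}{j!}\,es^r
\]
has order at least $k+m+r-j$ at $a$, and at least $k$ at the other point. By
(\ref{esmooth}) and Lemma \ref{lcut}, the $j$th term on the right is therefore
$\binom mj(u_{n+j}v)^a_{m+r-j}\alpha$ for large $k$. This proves the claim.

\emph{The two functions at different points.} Apply (\ref{ecomm}) to $\alpha$
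with $f=e_{z,k}(x-z)^m$ and $g=e_{0,k}x^r$. Then $f^{(j)}g$ has order at least
$k+m-j$ at $z$, and at least $k+r-j$ at $0$. For large $k$ the right side thus
vanishes, and by (\ref{etwo}) the left side is
$u^z_mv^0_r\alpha-v^0_ru^z_m\alpha$.
\end{proof}

\begin{rem}
For $n<0$, the left side of (\ref{etest}) applied to $\alpha$ is in general an
infinite sum, because $s^j$ does not vanish at the other point however large
$j$ is. The cut-off supplies this vanishing uniformly in $j$. This is why the
approximation reaches beyond the commutator formula.
\end{rem}

\section{Intertwining maps and the decomposition of $\D(W)$}

Let $W_1$, $W_2$ and $W$ be weak $V$-modules, and let $Y^*(v,x)$ be the
transpose of $Y^o(v,x)$, acting on $W^*$.

\begin{de}[{[HL1], [HL3]}]
A \emph{$P(z)$-intertwining map} of type $\binom{W'}{W_1\,W_2}$ is a linear map
$F:W_1\otimes W_2\to W^*$ such that
\begin{multline}\label{eint}
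x_0^{-1}\delta\Big(\frac{x_1-z}{x_0}\Big)Y^*(v,x_1)F(w_1\otimes w_2)
=z^{-1}\delta\Big(\frac{x_1-x_0}{z}\Big)F(Y(v,x_0)w_1\otimes w_2)\\
+x_0^{-1}\delta\Big(\frac{z-x_1}{-x_0}\Big)F(w_1\otimes Y(v,x_1)w_2)
\end{multline}
for $v\in V$ and $w_i\in W_i$. The space of these maps is denoted by
$\mathcal M[P(z)]^{W'}_{W_1W_2}$.
\end{de}

The next theorem is part (2).

\begin{thm}\label{thom}
As spaces of linear maps from $W_1\otimes W_2$ to $W^*$,
\[
\mathcal M[P(z)]^{W'}_{W_1W_2}=\Hom_{V\otimes V}(W_1\otimes W_2,\D(W)).
\]
\end{thm}

\begin{proof}
On $W_1\otimes W_2$ put $v^z_n=v_n\otimes1$ and $v^0_n=1\otimes v_n$, and form
$v^a[f]$ from these modes as before. The coefficient of $x_0^{-n-1}x_1^{-m-1}$
in (\ref{eint}) is the equation
\begin{equation}\label{eintf}
v[f]F(\xi)=F\big(v^z[f]\xi+v^0[f]\xi\big)
\end{equation}
with $\xi=w_1\otimes w_2$ and $f=x^m(x-z)^n$. These functions span $A$. So $F$
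is an intertwining map if and only if (\ref{eintf}) holds for all $v\in V$,
$\xi\in W_1\otimes W_2$ and $f\in A$.

A homomorphism into $\D(W)$ satisfies (\ref{eintf}), by (\ref{eres}).
Conversely, assume (\ref{eintf}). Its right side vanishes for $f\in I_N$ when
$N$ is large, so $F(\xi)\in\D(W)$ by (\ref{esmooth}). Now take
$f=e_{a,k}(x-a)^n$ with $k$ large. By Lemma \ref{lcut}, the left side is
$v^a_nF(\xi)$. By the count of orders in the proof of that lemma, the right
side is $F(v^a_n\xi)$. Thus $F$ commutes with both actions of $V$.
\end{proof}

Suppose now that $W_1$, $W_2$ and $W$ are lower truncated generalized modules,
that is, modules whose weight spaces may be infinite-dimensional. Let
$\mathcal V^{W'}_{W_1W_2}$ be the space of intertwining operators of type
$\binom{W'}{W_1\,W_2}$, where $W'$ is the contragredient of $W$. Fix any value
of $\log z$. Huang and Lepowsky showed that the substitution
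$x^h\mapsto e^{h\log z}$ is a linear isomorphism from
$\mathcal V^{W'}_{W_1W_2}$ onto $\mathcal M[P(z)]^{W'}_{W_1W_2}$ ([HL3],
Proposition 12.2; the proof does not need finite-dimensional weight spaces).
Theorem \ref{thom} therefore gives:

\begin{coro}\label{cops}
Evaluation at $x=e^{\log z}$ is a linear isomorphism
\[
\mathcal V^{W'}_{W_1W_2}\cong\Hom_{V\otimes V}(W_1\otimes W_2,\D(W)).
\]
\end{coro}

We turn to part (3). From here on $W$ is a $V$-module.

\begin{de}[{[Li1]}]
An element of $\D(W)$ is a \emph{representative functional} if it generates an
ordinary $V\otimes V$-module on which $L^L(0)$, or equivalently $L^R(0)$, is
semisimple. We write $R_{P(z)}(W)$ for the set of these elements.
\end{de}

Let $S$ contain one module from each isomorphism class of irreducible
$V$-modules. By Theorem \ref{thom}, evaluation is a $V\otimes V$-homomorphism
\[
\Psi_W:\coprod_{W_1,W_2\in S}\mathcal M[P(z)]^{W'}_{W_1W_2}\otimes(W_1\otimes W_2)
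\longrightarrow\D(W),\qquad F\otimes\xi\mapsto F(\xi).
\]
Recall that $V$ is \emph{regular} if every weak module is a direct sum of
irreducible modules. It is \emph{rational in the sense of} [HL1] if every
module is completely reducible, $S$ is finite, and the fusion rules are finite.
A regular $V$ has finite $S$ by [DLM], and has finite fusion rules among
irreducible modules by [Li2], Theorem 3.13.

\begin{thm}\label{tdec}
Assume that every $V$-module is completely reducible. Then $\Psi_W$ is an
isomorphism onto $R_{P(z)}(W)$. If $V$ is regular, then $R_{P(z)}(W)=\D(W)$. If
$V$ is regular, or rational in the sense of {\rm[HL1]}, then $R_{P(z)}(W)$ is
an ordinary $V\otimes V$-module.
\end{thm}

\begin{proof}
The modules $W_1\otimes W_2$ with $W_i\in S$ are irreducible ([FHL],
Proposition 4.7.2). Restriction to the two factors shows that they are pairwise
nonisomorphic. Their endomorphisms are scalars, since their weight spaces are
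finite-dimensional. By Theorem \ref{thom}, $\Psi_W$ is thus the usual isotypic
decomposition map. It is injective, and its image is the sum $\Sigma$ of all
submodules of $\D(W)$ isomorphic to some $W_1\otimes W_2$. Each element of
$\Sigma$ lies in a finite direct sum of such submodules, so
$\Sigma\subset R_{P(z)}(W)$.

For $\alpha\in\D(W)$, let $M_1$ and $M_2$ be the submodules it generates under
$Y^L$ and $Y^R$. By Lemma \ref{lpair}, $\alpha\in\Sigma$ whenever $M_1$ and
$M_2$ are direct sums of irreducible modules. For regular $V$ this is always
so, and hence $\Sigma=\D(W)$.

In general, let $X$ be the submodule generated by a representative functional.
It is spanned by common eigenvectors $\alpha$ of $L^L(0)$ and $L^R(0)$. If
$L^R(0)\alpha=h\alpha$, then $L^R(0)=h$ on all of $M_1$, so that
$L^L(0)=L(0)-h$ there. Hence $M_1$ inherits the grading restrictions of $X$ and
is an ordinary $V$-module. The same is true of $M_2$. Both are completely
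reducible, so $\alpha\in\Sigma$. This proves $R_{P(z)}(W)=\Sigma$.

Under either hypothesis of the last assertion, $S$ is finite, $W'$ is a finite
direct sum of irreducible modules, and the spaces $\mathcal V^{W'}_{W_1W_2}$
with $W_i\in S$ are finite-dimensional. By Corollary \ref{cops}, the domain of
$\Psi_W$ is then a finite direct sum of irreducible modules.
\end{proof}

Finally, take $W=V$. The skew-symmetry and adjoint operations on intertwining
operators ([FHL], Sections 5.4 and 5.5; [HL2]), followed by
$\Y\mapsto\Y(\mathbf 1,x)$, give linear isomorphisms
\[
\mathcal V^{V'}_{W_1W_2}\cong\mathcal V^{W_2'}_{W_1V}
\cong\mathcal V^{W_2'}_{VW_1}\cong\Hom_V(W_1,W_2').
\]
The contragredient of an irreducible module is irreducible ([FHL], Section
5.3). For irreducible $W_1$ and $W_2$, the space above is therefore
one-dimensional if $W_2\cong W_1'$, and zero otherwise. For $W_1=M$ and
$W_2=M'$, it is spanned by the operator obtained from the action of $V$ on $M$
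by those two operations:
\[
\la\Y(w,x)w',v\ra
=\big\la e^{x^{-1}L(1)}w',\,Y(v,-x^{-1})e^{xL(1)}e^{\pi iL(0)}x^{-2L(0)}w\big\ra .
\]
Corollary \ref{cops} and Theorem \ref{tdec} now yield the Peter--Weyl theorem.

\begin{thm}
Assume that every $V$-module is completely reducible. Then the formula
\[
\la\Phi(w\otimes w'),v\ra
=\big\la e^{z^{-1}L(1)}w',\,Y(v,-z^{-1})e^{zL(1)}e^{\pi iL(0)}e^{-2L(0)\log z}w\big\ra
\]
defines a $V\otimes V$-isomorphism
$\Phi:\coprod_{M\in S}M\otimes M'\to R_{P(z)}(V)$. If $V$ is regular, its image
is all of $\D(V)$.
\end{thm}

\end{document}
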